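\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cM{\mathcal M}
\def\dist{\operatorname{dist}}\def\Orb{\operatorname{Orb}}
\def\Id{\operatorname{Id}}\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\title[A Franks lemma with no hypothesis on the isotopy]{A Franks lemma for invariant manifolds with no hypothesis on the isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gourmelon's version of Franks' lemma changes the derivative along a periodic orbit and keeps the strong stable and unstable manifolds in place. It requires the corresponding strong directions to exist along a whole path from the old derivative to the new one.

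We only assume that they exist at the two ends. The manifolds can then be preserved up to a set of arbitrarily small measure, for any prescribed finite measure. The size of the perturbation is still the radius of the path, up to an error that tends to zero as the period tends to infinity or the radius tends to zero. Examples show that neither the exceptional set nor the error can be dropped. In particular, every small perturbation of the derivative of a saddle that keeps its index can be realized without breaking given homoclinic relations.
\end{abstract}

\maketitle

\section{Introduction}

Much of $C^1$-generic dynamics rests on two kinds of perturbations. Closing and connecting lemmas produce periodic orbits and intersections of their invariant manifolds. Franks' lemma \cite{F} realizes any small change of the derivative along a periodic orbit, with constants that depend neither on the period nor on the support. The two are hard to combine, because Franks' perturbation may destroy the intersections.

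Gourmelon first kept finitely many points in the invariant manifolds for some special perturbations \cite{G1}. He then proved a general theorem \cite{G2}, recalled below, which is the standard tool for perturbing inside a homoclinic class; see for instance \cite{BCDG,DGWY}. Buzzi, Crovisier and Fisher \cite[Theorem 3.3]{BCF} gave volume-preserving and symplectic versions that keep a homoclinic relation. Bonatti and Shinohara \cite{BS} showed how to prescribe a strong stable curve. These general statements all ask for a path of derivatives whose spectrum is controlled at every time. Each application has to supply such a path, for instance from the results of Bochi and Bonatti \cite{BB}.

Here we remove that requirement, and we show what has to be given up in exchange.

\subsection{Statement of results}

Let $P$ be a point of period $p$ for a $C^1$ diffeomorphism $f$ of a Riemannian $d$-manifold $M$. A \emph{cocycle} is a tuple $\cA=(A_n)_{n\in\ZZ/p\ZZ}$ of isomorphisms $A_n\colon T_{f^nP}M\to T_{f^{n+1}P}M$. It is \emph{bounded by $C$} if $\|A_n^{\pm1}\|\le C$ for all $n$. We put $\dist(\cA,\cB)=\max_{n,\pm}\|A_n^{\pm1}-B_n^{\pm1}\|$. The \emph{radius} of a path $(\cA_t)_{t\in[0,1]}$ is $\max_t\dist(\cA_0,\cA_t)$. As in \cite{G2}, the $C^1$-distance between $f$ and $g$ is the supremum, over unit vectors $v$, of the distances between $Df^{\pm1}v$ and $Dg^{\pm1}v$.

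Order the eigenvalues of the return map $A_{p-1}\cdots A_0$ so that $|\lambda_1|\le\dots\le|\lambda_d|$, and put $\lambda_{d+1}=\infty$. The cocycle has an \emph{$i$-strong stable direction} if $|\lambda_i|<\min(1,|\lambda_{i+1}|)$. When the derivative of $f$ along the orbit $\Orb_P$ has one, $W^{ss,i}(f)$ is the corresponding immersed invariant manifold. We define $j$-strong unstable directions and $W^{uu,j}(f)$ by reversing time.

We say that $g$ \emph{realizes $\cB$ in $U$} if $g^{\pm1}=f^{\pm1}$ on $\Orb_P$ and outside $U$, and the derivative of $g$ along $\Orb_P$ is $\cB$. We say that $g$ \emph{preserves} an open subset of $W^{ss,i}(f)$ if this set is also an open submanifold of $W^{ss,i}(g)$, and likewise for $W^{uu,j}$. We use Theorem 1 and the $C^1$-linearization lemma of \cite{G2} in the following form.

\begin{known}[Gourmelon]
Let $(\cA_t)$ be a path of radius $R$ that starts at the derivative of $f$. Assume that every $\cA_t$ has $i$-strong stable and $j$-strong unstable directions, for all $i\in I$ and $j\in J$. Fix $\epsilon>0$, a neighbourhood $U$ of $\Orb_P$, and relatively compact open subsets of the manifolds $W^{ss,i}(f)\setminus\Orb_P$ and $W^{uu,j}(f)\setminus\Orb_P$. Then some $(R+\epsilon)$-perturbation of $f$ realizes $\cA_1$ in $U$ and preserves these sets. It can be taken linear near $\Orb_P$ in given charts.
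\end{known}

In our main theorem the spectrum at intermediate times is arbitrary.

\begin{theorem}\label{t.main}
Given $d\ge1$, $C>1$ and $\epsilon>0$, there are $N$ and $\delta>0$ with the following property. Let $P$ be a $p$-periodic point of a diffeomorphism $f$ of a Riemannian $d$-manifold. Let $(\cA_t)$ be any path of cocycles bounded by $C$, of radius $R$, that starts at the derivative of $f$. Assume that
$$p\ge N\qquad\text{or}\qquad R<\delta .$$
Let $I$ (resp.\ $J$) be the set of dimensions in which both $\cA_0$ and $\cA_1$ have a strong stable (resp.\ unstable) direction. Then,
\begin{itemize}
\item for any neighbourhood $U$ of $\Orb_P$ and any $\gamma>0$,
\item for any finite Borel measures on the manifolds $W^{ss,i}(f)\setminus\Orb_P$, $i\in I$, and $W^{uu,j}(f)\setminus\Orb_P$, $j\in J$,
\end{itemize}
there is an $(R+\epsilon)$-perturbation $g$ of $f$ such that
\begin{itemize}
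\item $g$ realizes $\cA_1$ in $U$,
\item in each of these manifolds, $g$ preserves an open set whose complement has measure less than $\gamma$.
\end{itemize}
\end{theorem}

Adding Dirac masses to a smooth measure, one keeps most of the volume of each manifold together with its germs at finitely many given points.

For long periods the size is optimal. Indeed, let $g$ realize $\cA_1$ in $U$. Its derivative along short segments ending on $\Orb_P$ gives a path from $\cA_0$ to $\cA_1$ of radius at most $\dist(f,g)+o(1)$, as $U$ shrinks. So preserving the manifolds costs asymptotically nothing more than changing the derivative.

\begin{corollary}\label{c.class}
Let $f$ be a diffeomorphism of a compact manifold and $\epsilon>0$. There is $\delta>0$ as follows. Let $P$ be a saddle of any period, and let $\cB$ be a hyperbolic cocycle with the same stable dimension, $\delta$-close to the derivative along $\Orb_P$. Then $\cB$ is realized, in any neighbourhood of $\Orb_P$, by an $\epsilon$-perturbation of $f$ that keeps any given finite set of homoclinic relations of $P$.
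\end{corollary}

Theorem \ref{t.main} has two restrictions that Gourmelon's theorem does not have: the exceptional set, and the alternative on $p$ and $R$. Both are necessary. First, the loss of part of a manifold cannot be ruled out by any invariant of the return map, or of the connected component of the set of hyperbolic cocycles. In the two examples, $f$ is a cocycle $\cA$ acting on the manifold $\cE=\ZZ/p\ZZ\times\RR^d$, and $\Orb_P$ is the zero section.

\begin{theorem}\label{t.circle}
For $d\ge2$ there is $\epsilon_0>0$ such that, for every even $p\ge20$, there are hyperbolic cocycles $\cA,\cB$ of period $p$, bounded by $10$, such that
\begin{itemize}
\item $\dist(\cA,\cB)\le4\pi/p$, the return maps are equal, and $\cA$ is joined to $\cB$ by a path of hyperbolic cocycles;
\item there are a circle $K\subset W^s(\cA)\setminus\Orb_P$ and a neighbourhood $U$ of $\Orb_P$ such that no $\epsilon_0$-perturbation $g$ of $\cA$ that realizes $\cB$ in $U$ satisfies $K\subset W^s(g)$.
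\end{itemize}
\end{theorem}

\begin{theorem}\label{t.short}
There are saddle cocycles $\cA,\cB$ with $d=p=2$, joined by a path of radius $R$, and there is $\epsilon>0$, with the following property. If an $(R+\epsilon)$-perturbation $g$ of $\cA$ realizes $\cB$ in the $\varrho$-neighbourhood of $\Orb_P$, then all of $W^u(g)$ lies within distance $O(\varrho)$ of $\Orb_P$.
\end{theorem}

\subsection{Statement of the main perturbation proposition}

Theorem \ref{t.main} follows from a statement about finitely many orbits in $\cE$. We write $0$ for the zero section. The \emph{exponents} of a cocycle are $\chi_r=\frac1p\log|\lambda_r|$, and its \emph{Lyapunov bundles} are the invariant bundles attached to the distinct exponents. Let $E^r$, $E^{\le r}$, $E^{\ge r}$ be the sums of those whose exponent is respectively equal to, at most, and at least $\chi_r$. Thus
\begin{equation}\label{e.dim}
\dim E^{\le r}\ge r,\qquad \dim E^{\ge r}\ge d-r+1 .
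\end{equation}
The rank $r$ is \emph{stable} if $\chi_r<0$, and then we put $F^r=E^{\le r}$. It is \emph{unstable} if $\chi_r>0$, and then we put $F^r=E^{\ge r}$.

Let $\Omega=\prod_n\Omega_n$ be a product of open subsets of $GL(d,\RR)$.

\begin{definition}
A \emph{bridge} in $\Omega$ from a cocycle $\cC$ to a cocycle $\cC'$ is a smooth map $g(n,x)=(n+1,g_n(x))$ of $\cE$ such that each $g_n$ is odd, $Dg_n(x)\in\Omega_n$ everywhere, $g=\cC$ outside a compact set, and $g=\cC'$ near $0$. Its \emph{support} is the closure of $\{g\ne\cC\}$.

It \emph{leads} a point $x$ of the stable bundle of $\cC$ to a bundle $F$ \emph{through} an open set $U$ if its support lies in $U$, and the forward orbit of $x$ stays in $U$ once it has met the support, tends to $0$, and eventually lies in $F$. For a point of the unstable bundle we use the backward orbit.
\end{definition}

Bridges are modelled on the connections of \cite{G2}, without the condition on invariant manifolds.

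\begin{definition}
Let $S\subset\{1,\dots,d\}$, and let $\varphi\colon S\to\{1,\dots,d\}$ satisfy $\chi_r(\cC)\chi_{\varphi(r)}(\cC')>0$ for $r\in S$. We write $\cC\xrightarrow{\varphi}\cC'$ in $\Omega$ if the following holds. Take at most $d$ nonzero points $x_a\in F^{r_a}(\cC)$, with $r_a\in S$, whose orbits are distinct up to sign, and take an open neighbourhood $U$ of $0$. Then some bridge in $\Omega$ from $\cC$ to $\cC'$ leads each $x_a$ to $F^{\varphi(r_a)}(\cC')$ through $U$.

An unlabelled arrow means that $\varphi$ is the identity of $\{r:\chi_r(\cC)\chi_r(\cC')>0\}$.
\end{definition}

\begin{proposition}[Main perturbation proposition]\label{p.main}
Given $d,C,\epsilon$, there are $N$ and $\delta>0$ as follows. Let $\cA,\cB$ be hyperbolic cocycles, and assume that a path bounded by $C$, of radius less than $R$, goes from $\cA$ to $\cB$. If $p\ge N$ or $R<\delta$, then $\cA\to\cB$ in the ball of radius $R+\epsilon$ about $\cA$.
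\end{proposition}

\subsection{Structure of the paper}

Section \ref{s.main} deduces Theorem \ref{t.main} from Proposition \ref{p.main}, which is proved in Section \ref{s.prop}. Section \ref{s.examples} contains the proofs of Corollary \ref{c.class} and of Theorems \ref{t.circle} and \ref{t.short}.

Constructions are usually described for stable ranks. The same constructions, with time reversed, are performed simultaneously for unstable ranks.

\section{Proof of the main theorem}\label{s.main}

\begin{proof}[Idea of the proof]
Proposition \ref{p.main} carries one orbit of each Lyapunov bundle to the right manifold. A small perturbation does the same for a neighbourhood of that orbit in each strong bundle. At larger scales, we then push most of the measure into these neighbourhoods.
\end{proof}

\subsection{Preliminaries}

A bridge is a proper local diffeomorphism, hence a diffeomorphism. Its derivative has compact range, so it remains in $\Omega$ under $C^1$-small perturbations. The rescaled map $g^\lambda(x)=\lambda g(x/\lambda)$ is again a bridge in $\Omega$. A bridge from $\cC'$ to $\cC''$ with small support can be \emph{inserted} in the region near $0$ where $g=\cC'$.

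\begin{lemma}
If $\cC\xrightarrow{\varphi}\cC'\xrightarrow{\psi}\cC''$ in $\Omega$, then $\cC\xrightarrow{\psi\varphi}\cC''$ in $\Omega$.
\end{lemma}

\begin{proof}
Shrink $U$ so that it misses the pasts of the given points. Their orbits under the first bridge are then distinct up to sign. Follow each one until it stays in $U$ and in the linear region near $0$. Insert a second bridge that leads the points so reached through a much smaller neighbourhood, which misses the iterates already used.
\end{proof}

We use two elementary devices.

\emph{Jumps.} A point $z\neq0$ can be moved to $z+w$ by an odd diffeomorphism supported in $\pm B(z,\varrho)$, at $C^1$-distance $O(|w|/\varrho)$ from the identity, if $|w|\ll\varrho<|z|/2$. Consider finitely many sequences that are orbits of a bridge except for finitely many jumps. Assume that each jump is very small compared with its distance to $0$, to the other points of the sequences, and to their opposites. Then the sequences become true orbits of a $C^1$-close bridge.

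\emph{Slow cut-offs.} We write $\tau(x)=\psi(\sigma\log(|x|/\varrho))$, where $\psi\colon\RR\to[0,1]$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, and $\sigma,\varrho>0$ are small. Thus $\tau=1$ near $0$, $\tau=0$ for $|x|\ge\varrho$, and $|D\tau(x)|=O(\sigma/|x|)$.

\subsection{Moving the orbits of a semisimple cocycle}

Call $\cC$ \emph{semisimple} if its return map is diagonalizable over $\mathbb C$. We then use a Euclidean structure on $\cE$ for which the Lyapunov bundles are orthogonal and $\cC$ acts on each of them as a similarity of constant ratio. For a Lyapunov bundle $G$ with nonzero exponent, the orbit space
$$T_G=(G\setminus0)/\langle\cC,-\Id\rangle$$
is a compact connected manifold. Homotheties act on these spaces by isometries of the metric $|dx|/|x|$. Hence there is a sequence of ratios $\lambda\to0$ along which their actions on all the $T_G$ tend to the identity. We call these ratios \emph{recurrent scales}.

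The \emph{leading component} of a nonzero stable or unstable vector $x$ is its nonzero Lyapunov component with exponent closest to $0$. If it lies in $G$, its image $[x]\in T_G$ is the \emph{class} of $x$. The next lemma exploits the flexibility of a long conformal region, an idea taken from \cite{BS}.

\begin{lemma}\label{l.steer}
For each $G$, let $h_G$ be a diffeomorphism of $T_G$ isotopic to the identity, and let $K_G$ be a compact set of vectors with leading component in $G$. Let $U$ be an open neighbourhood of $0$. There are bridges from $\cC$ to $\cC$, arbitrarily $C^1$-close to $\cC$, that preserve every sum of Lyapunov bundles and lead each $x\in K_G$ through $U$ to a $\cC$-orbit of class $h_G[x]$. Along the way the norm of the $G$-component decreases, and the other components follow $\cC$.
\end{lemma}

\begin{proof}
Lift an isotopy from $\Id$ to $h_G$ to an isotopy $h_t$ of $G\setminus0$ that commutes with $\cC$ and $-\Id$. Put $\Phi(x)=h_{\tau(x)}(x)$. Since $T_G$ is compact and $\cC$ is a similarity, $|\Phi(x)|/|x|$ is bounded above and below, $Dh_t^{\pm1}$ is bounded, and $D\Phi=Dh_{\tau(x)}+O(\sigma)$. For small $\sigma$, the map $\Phi$ is a proper local diffeomorphism of $G\setminus0$, equal to $\Id$ near infinity, hence a diffeomorphism. The map $g_G=\Phi\,\cC\,\Phi^{-1}$ equals $\cC$ near $0$ and outside a ball of radius $O(\varrho)$, and $Dg_G=\cC+O(\sigma)$. If $|x|\ge\varrho$, then $g_G^k(x)=\cC^kh_1(x)$ for large $k$.

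Let $x_G$ be the $G$-component of $x$. Take an even function $\beta_G$, smooth away from $0$ and homogeneous of degree $0$, equal to $1$ on the cone $|x-x_G|\le|x_G|/4$ and to $0$ outside the cone $|x-x_G|\le|x_G|/2$. Put
$$g(x)=\cC x+\sum_G\beta_G(x)\,(g_G-\cC)(x_G).$$
Then $Dg=\cC+O(\sigma)$. For small $\varrho$, the iterates of $K_G$ enter the smaller cone before they meet the support. For small $\sigma$ they stay in it, because the other components contract faster. In that cone $g(x)=g_G(x_G)+\cC(x-x_G)$.
\end{proof}

\subsection{From points to measures}

Call a cocycle \emph{simple} if it is hyperbolic and its eigenvalues are simple, with distinct moduli apart from conjugate pairs. Simple cocycles are dense. Let $S_0=I\cup\{d+1-j:j\in J\}$.

\begin{proposition}\label{p.measure}
Let $\cA,\cB$ be simple cocycles with strong stable directions of the dimensions in $I$ and strong unstable directions of the dimensions in $J$. Assume that $\cA\to\cB$ in $\Omega$. Fix an open neighbourhood $U$ of $0$, a number $\gamma>0$, and finite measures on the sets $F^r(\cA)\setminus0$, $r\in S_0$. Then some bridge in $\Omega$ from $\cA$ to $\cB$ leads to $F^r(\cB)$, through $U$, an open subset of $F^r(\cA)$ whose complement has measure less than $\gamma$, for each $r\in S_0$. Near each point of that subset, some iterate is a local diffeomorphism onto $F^r(\cB)$ in the linear region.
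\end{proposition}

\begin{proof}
\emph{Step 1: one orbit in each bundle.}
Consider the Lyapunov bundles $G$ of $\cA$ that lie in some $F^r(\cA)$, $r\in S_0$. Pick a nonzero point in each, and label it with the rank that gives the smallest such $F^r$. We obtain a bridge $g$ and, for each stable $G$, an orbit $(z_k)$ whose past lies in $G$. Its future lies in $F^i(\cB)$ for every $i\in I$ with $G\subset F^i(\cA)$. Below, $i$ ranges over these integers.

\emph{Step 2: one neighbourhood in each bundle.}
Pull back $F^i(\cB)$ along the orbit to get germs $W^i_k$ of $i$-manifolds at $z_k$. Perturb the derivative of $g$ at one point of the past, without moving the orbit, so that their tangent spaces there are transverse to the invariant complements of the $F^i(\cA)$. Then $TW^i_k$ approaches $F^i(\cA)$ as $k\to-\infty$. For $k$ very negative, choose a linear map $L$ close to $\Id$ that sends each $F^i(\cA)$ to $TW_k^i$.

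Take $l$ large. Compose the affine map that sends $z_k$ to $z_l$ and has linear part $Dg^{l-k}(z_k)L$ with $g^{k-l}$. This gives a germ that fixes $z_k$, has derivative $L$, and sends each $F^i(\cA)$ to $W_k^i$. Cut it off in tiny balls about $\pm z_k$, keeping it odd, and precompose $g$ with the result.

After these perturbations there are a point $w_G\in G$ and an open neighbourhood $Z_G$ of $w_G$ such that the forward orbits of $Z_G\cap F^i(\cA)$ are uniformly bounded and, after a fixed time, tend to $0$ in $F^i(\cB)$. Going back along the orbit, we may assume that $|x_G|$ exceeds the radius of the support of $g$ and of its image, for all $x\in Z_G$.

\emph{Step 3: most of the measure.}
Each $T_G$ is a circle or a $2$-torus. Restrict the sum of the measures to the vectors with leading component in $G$, and push it to $T_G$. Remove from $T_G$ a point, or two closed curves, of measure zero, so as to leave an open cell. By inner regularity there are compact sets $K_G$ that project into these cells and miss, in total, a measure less than $\gamma$.

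Choose $h_G$ so that it sends the projection of $K_G$ into the projection of a closed ball of $G$ contained in $Z_G$. Apply Lemma \ref{l.steer} and insert $g^\lambda$, where $\lambda$ is a small recurrent scale. Each $x\in K_G$ has an iterate in $\pm\lambda Z_G$, since at that scale its other components are $o(\lambda)$. Its earlier iterates miss the support of $g^\lambda$, because their $G$-components are larger. The later ones have size $O(\lambda)$ and end in $F^i(\cB)$. The same holds for all points of $F^i(\cA)$ near $x$, since the bridge of Lemma \ref{l.steer} preserves $F^i(\cA)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Take $N,\delta$ from Proposition \ref{p.main} for $d$, $2C$ and $\epsilon/2$. Use charts that are isometric at the points of $\Orb_P$. Choose simple cocycles $\cA,\cB$ very close to $\cA_0,\cA_1$. The strong directions under consideration exist along the segments $[\cA_0,\cA]$ and $[\cB,\cA_1]$. Proposition \ref{p.main} gives $\cA\to\cB$ in the ball of radius $R+3\epsilon/4$ about $\cA$.

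In each manifold, choose a relatively compact open set whose closure avoids $\Orb_P$ and which misses a measure less than $\gamma/3$. Gourmelon's theorem gives a very small perturbation $f_1$ that preserves a neighbourhood of these closures and equals $\cA$ near $\Orb_P$. For some $n$, the iterates of order at least $n$ of the stable sets lie in that linear region, inside the strong bundles of $\cA$. Transport the measures by $f_1^n$, and by $f_1^{-n}$ on the unstable side.

Apply Proposition \ref{p.measure} with $\gamma/3$ and with a small neighbourhood that misses the first $n$ iterates of these sets. Insert the bridge into $f_1$. If the neighbourhood is small enough, the result is within $R+4\epsilon/5$ of $f$. It realizes $\cB$ in $U$ and preserves open sets that miss a measure less than $2\gamma/3$. Finally, apply Gourmelon's theorem along $[\cB,\cA_1]$ to relatively compact open subsets of them that miss a measure less than $\gamma$.\qed

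\section{Proof of Proposition \ref{p.main}}\label{s.prop}

\begin{proof}[Idea of the proof]
When the period is long, the successive visits of an orbit to a given fibre occur at very different scales. So we can change a few matrices between two visits, and the orbit never sees the path used for that change. We go from $\cA$ to $\cB$ by changing the matrices one at a time, in an order that controls the exponents. This control is available only for certain ranks. We show that the other ranks can first be moved to these, owing to a lack of domination. Bounded periods are treated by compactness and an explicit planar model.
\end{proof}

\subsection{Gates}

Let $g$ be a bridge from $\cC$ to $\cC'$, and let $S,\varphi$ be as in the definition of arrows. A \emph{gate} for a stable rank $r\in S$ is an orbit $(z_k)_{k\in\ZZ}$ of $g$ such that
\begin{itemize}
\item for $k\gg0$, it is a $\cC'$-orbit in $F^{\varphi(r)}(\cC')$;
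\item for $k\ll0$, it is a $\cC$-orbit in $E^{\ge r}(\cC)$, which grows exponentially as $k\to-\infty$.
\end{itemize}
For an unstable rank, reverse time and use $E^{\le r}(\cC)$.

\begin{lemma}\label{l.gates}
If a bridge in $\Omega$ has, for each $r\in S$, at least $d$ gates that are distinct up to sign, then $\cC\xrightarrow{\varphi}\cC'$ in $\Omega$.
\end{lemma}

\begin{proof}
We first reduce to a semisimple $\cC$. Any real matrix is a limit of matrices with simple eigenvalues of the same moduli (see \cite[\S4.1]{BCF}). So there is a semisimple $\tilde\cC$ near $\cC$ with the same Lyapunov bundles and exponents. The bridges $(1-\tau)\cC+\tau\tilde\cC$ and $(1-\tau)\tilde\cC+\tau\cC$ act on each Lyapunov component by linear maps close to $\cC$. The first one gives $\cC\to\tilde\cC$. If we insert a small rescaling of $g$ into the second one, the gates extend to gates, since stable components keep growing in the past. Thus we may replace $\cC$ by $\tilde\cC$.

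Let the points $x_a$ be given. Assign to them gates $z^a$ of ranks $r_a$, distinct up to sign. By a small jump, add to the past of $z^a$ a $\cC$-orbit in $E^{r_a}$, so that the $E^{r_a}$-components of these pasts are nonzero and have pairwise distinct classes. As $k\to-\infty$, the other components of $z^a_k$ are $o(|z^a_k|)$. Its distance to the other points of the gates and to their opposites is at least a constant times $|z_k^a|$. So a second jump, far in the past, puts the past of $z^a$ inside $E^{r_a}$.

The same two jumps, made in the future of $x_a$ and deep inside $U$, lead the points $x_a$ to the bundles $E^{r_a}$, with pairwise distinct classes. So we may assume that the $x_a$ have these properties.

In each $T_G$, some diffeomorphism isotopic to the identity sends the classes of the points to the classes of the pasts of their gates. If $T_G$ is a circle, we may have to reassign the gates to match the cyclic order. This is harmless, since a one-dimensional $G$ corresponds to a single rank. Apply Lemma \ref{l.steer}, then insert $g^\lambda$ for a recurrent scale $\lambda$. As $\lambda\to0$, the class of the past of $\lambda z^a$ tends to the class reached by $x_a$. One more jump, at a fixed place in the intermediate linear region and of size tending to $0$, puts $x_a$ on the orbit $\pm\lambda z^a$. From there on, this orbit stays in $U$.
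\end{proof}

The bridge in the next proof is an odd version of the connections of \cite{G2}.

\begin{lemma}\label{l.path}
If $(\cC_t)$ is a path of hyperbolic cocycles in $\Omega$, then $\cC_0\to\cC_1$ in $\Omega$.
\end{lemma}

\begin{proof}
We may assume that the path is smooth. Choose a smooth path of fibrewise linear automorphisms $H_t$, with $H_0=\Id$, that send the stable and unstable bundles of $\cC_0$ to those of $\cC_t$. Put
$$\Phi(x)=H_{\tau(x)}x,\qquad \tilde g(x)=H_{\tau(x)}^{-1}\,\cC_{\tau(x)}H_{\tau(x)}x,\qquad g=\Phi\tilde g\Phi^{-1}.$$
For small $\sigma$ these are diffeomorphisms, and $Dg(\Phi x)=\cC_{\tau(x)}+O(\sigma)$. So $g$ is a bridge in $\Omega$. The map $\tilde g$ preserves the stable bundle of $\cC_0$. By compactness, a fixed iterate of $H_t^{-1}\cC_tH_t$ has norm at most $1/3$ on that bundle, for all $t$. For small $\sigma$, the same iterate of $\tilde g$ at least halves norms there. Hence the past of any small nonzero stable vector of $\cC_1$ grows exponentially.

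Let $r$ be stable and let $\Sigma$ be a small sphere about $0$ in a fibre of $F^r(\cC_1)$. For large $k$, the set $g^{-k}\Sigma$ and its past avoid the support. By \eqref{e.dim} and the Borsuk--Ulam theorem, the odd map $\Sigma\to\RR^d/E^{\ge r}(\cC_0)$ induced by $g^{-k}$ has a zero. This is a gate. Varying the radius of $\Sigma$ gives uncountably many gates, and Lemma \ref{l.gates} applies.
\end{proof}

\subsection{Cocycles that differ on short arcs}

In this subsection and the next we treat long periods. We may assume that $R\le3C$. For $0\le s\le5$, let $\Omega^s=\prod_n\Omega_n^s$ be the connected component of $\cA$ in the open ball of radius $R+s\epsilon/5$ about $\cA$. Then $\cB\in\Omega^0$. Enlarge $C$ so that it bounds $\Omega^5$. Fix $\eta=\eta(C,\epsilon)\in(0,1/100)$ such that, for $s<5$,
$$LML'\in\Omega_n^{s+1}\quad\text{whenever } M\in\Omega_n^s,\ \ \|L-\Id\|\le10\eta,\ \ \|L'-\Id\|\le10\eta .$$
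Any two matrices of $\Omega_n^3$ are joined in $\Omega^4_n$ by a smooth path of bounded length. To see this, cover the connected set $\Omega_n^3$ by a bounded number of small Euclidean balls. All constants, and the meaning of ``large $p$'', depend only on $d,C,\epsilon$ and on the integer $Q$ below. An \emph{arc} is a set of consecutive elements of $\ZZ/p\ZZ$.

\begin{lemma}\label{l.window}
For each $Q\ge1$ there is $\kappa(Q)\in(0,1)$ such that the following holds for large $p$. Let $\cC,\cC'\in\Omega^2$ coincide outside a union $\Delta$ of $Q$ arcs, each of length at most $\kappa(Q)p$. Assume that, for each $r\in S$:
\begin{enumerate}
\item $\chi_r(\cC)$ and $\chi_{\varphi(r)}(\cC')$ have the same sign and absolute value at least $3\eta$;
\item there is $\cM\in\Omega^2$, equal to $\cC$ outside $\Delta$, whose return map $W$ satisfies
\begin{align*}
W\bigl(E^{\ge r}(\cC)\bigr)\cap E^{\le\varphi(r)}(\cC')&\ne0\quad\text{if $r$ is stable,}\\
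W\bigl(E^{\ge\varphi(r)}(\cC')\bigr)\cap E^{\le r}(\cC)&\ne0\quad\text{if $r$ is unstable.}
\end{align*}
\end{enumerate}
Then $\cC\xrightarrow{\varphi}\cC'$ in $\Omega^5$.
\end{lemma}

By \eqref{e.dim}, the second condition is automatic when $\varphi(r)=r$.

\begin{proof}
Add the arc $\{-1,0\}$ to $\Delta$.

\emph{Step 1: candidate gates.}
Let $r$ be stable. Take a unit vector $z_0\in E^{\ge r}(\cC)$ with $Wz_0\in E^{\le\varphi(r)}(\cC')$. Let $E'$ be the sum of the Lyapunov bundles of $\cC$ with exponent greater than $\chi_r$. Move $z_0$ by $\eta$ inside $E^{\ge r}(\cC)$ so that its distance to $E'$ is at least $\eta$. Correct $M_0$, within $\Omega_0^3$, so that $M_0z_0$ is unchanged. Define $(z_k)_{k\in\ZZ}$ by applying to $z_k$ the matrix $C_k$ for $k<0$, $M_k$ for $0\le k<p$, and $C'_k$ for $k\ge p$. We say that $z_k$ \emph{calls for} that matrix.

If a cocycle is bounded by $C$ and its exponents are at most $-3\eta$, its $k$-th iterate has norm at most $e^{Kp-2\eta k}$, for a constant $K$. Indeed, triangularize the return map in a unitary basis. Its $j$-th power then has norm at most $\sum_{i<d}(jdC^p)^ie^{-3\eta p(j-i)}$. Apply this to $\cC'$ on $F^{\varphi(r)}$ and to $\cC$ on $E^{\ge r}/E'$. Enlarging $K$, we get
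\begin{equation}\label{e.growth}
\log|z_k|\le Kp-2\eta k\quad(k\ge0),\qquad \log|z_k|\ge-Kp+2\eta|k|\quad(k\le p).
\end{equation}
Unstable ranks are treated by reversing time, with the correction made on $M_{p-1}$. Take $d$ copies of each sequence. This gives at most $d^2$ sequences $z^a$.

\emph{Step 2: separating the scales.}
Put $y^a_k=e^{s_a+\xi k}z_k^a$, where $s_a\in[0,p]$ and $\xi\in[0,\eta]$. Call $\log|y^a_k|$ the \emph{height} of $y_k^a$. By \eqref{e.growth} there are constants $K_1,K_2$ such that
\begin{itemize}
\item points of height above $K_1p$ call for $\cC$, and points of height below $-K_1p$ call for $\cC'$;
\item points whose height has absolute value at most $(K_1+1)p$ satisfy $|k|\le K_2p$.
\end{itemize}
Consider the pairs of indices $(a,k)\ne(b,l)$ with $|k|,|l|\le(K_2+1)p$, such that $k\equiv l$ modulo $p$ is the first element of an arc of $\Delta$. Their number is bounded. The difference of the two heights is affine in the parameters. It has slope $1$ in $s_a$ if $a\ne b$, and slope of absolute value at least $p$ in $\xi$ if $a=b$. For uniformly distributed parameters, it lies in $(-2cp,2cp)$ with probability at most $4c/\eta$. So, for a small constant $c\in(0,1)$, we can choose the parameters so that none of these differences lies in that interval.

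Along an arc, a difference of heights changes by at most $2\kappa p\log C$. Choose $\kappa$ so that this is at most $cp$. Then, in every fibre over $\Delta$, any two points with $|k|,|l|\le K_2p$ have heights at least $cp$ apart. If two points of such a fibre have heights less than $cp$ apart, both heights are therefore above $K_1p$, or both are below $-K_1p$. In either case the two points call for the same matrix.

\emph{Step 3: the bridge.}
For $n\in\Delta$, we can now choose a smooth map $M_n(\cdot)\colon\RR\to\Omega_n^4$ with derivative $O(1/p)$. We take it equal to $C_n$ near $+\infty$, to $C'_n$ near $-\infty$, and at the height of each point to the matrix that this point calls for. For $n\notin\Delta$, let $M_n(\cdot)=C_n$. Put
$$g_n(x)=e^\xi M_n(\log|x|)\,x .$$
Then $Dg_n=e^\xi M_n(\log|x|)+O(1/p)$. For large $p$, this is a bridge in $\Omega^5$ from $e^\xi\cC$ to $e^\xi\cC'$. The $y^a$ are gates, and they are distinct up to sign by Step 2. Lemma \ref{l.gates} gives $e^\xi\cC\xrightarrow{\varphi}e^\xi\cC'$.

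Since $\xi<3\eta$, the bridge $x\mapsto e^{\xi\tau(x)}\cC x$ leads $F^r(\cC)$ to $F^r(e^\xi\cC)$ for $r\in S$. We go from $e^\xi\cC'$ to $\cC'$ in the same way, and compose the three arrows.
\end{proof}

\subsection{Long periods}

Precompose $\cA$ with the map equal to $e^{-t}$ on its stable bundle and to $e^t$ on the orthogonal complement, for $0\le t\le4\eta$. This moves every exponent away from $0$ by $t$. Do the same for $\cB$. By Lemma \ref{l.path}, and keeping the sets $\Omega^s$ unchanged, we may assume that $\cA,\cB\in\Omega^1$ and that all their exponents have absolute value at least $4\eta$.

Call $i\in\{1,\dots,d-1\}$ \emph{flexible} if there are $k<l\le k+\kappa(1)p$ and matrices $M_n\in\Omega^2_n$ such that $M_{l-1}\cdots M_k$ sends a nonzero vector of $E^{\ge i+1}(\cA)$ into $E^{\le i}(\cA)$. The other integers in $[0,d]$ are \emph{rigid}.

Let $i$ be flexible, and number the fibres so that $k=0$. Lemma \ref{l.window} gives an arrow from $\cA$ to itself that sends $i+1$ to $i$ if $i+1$ is stable, or $i$ to $i+1$ if $i$ is unstable, and fixes the other ranks. Composing such arrows, we get
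\begin{equation}\label{e.phi}
\cA\xrightarrow{\varphi}\cA,\qquad
\varphi(r)=\begin{cases}\max\{r'\le r: r'-1\text{ is rigid}\}&\text{if $r$ is stable,}\\ \min\{r'\ge r: r'\text{ is rigid}\}&\text{if $r$ is unstable.}\end{cases}
\end{equation}

Fix an integer $Q\ge\max(3/\kappa(1),\,24d\log C/\eta)$. Cut $\ZZ/p\ZZ$ into $Q$ arcs whose lengths differ by at most one. For a cocycle $\cC$, let $W_1,\dots,W_Q$ be its products along these arcs. Let $s_1(W)\le\dots\le s_d(W)$ denote the singular values of $W$, and put
$$\mu_r(\cC)=\frac1p\sum_{q=1}^Q\log s_r(W_q).$$
Comparing the spectral radius of $\wedge^{d-i}(W_Q\cdots W_1)$ with the product of the norms of the factors gives
\begin{equation}\label{e.sub}
\sum_{r>i}\chi_r(\cC)\le\sum_{r>i}\mu_r(\cC)\qquad(0\le i\le d).
\end{equation}
Below, $o(1)$ refers to $p\to\infty$ and is uniform in the cocycles. The next proof uses a classical argument of Ma\~n\'e \cite{M}.

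\begin{lemma}\label{l.rigid}
If $i$ is rigid and $\cC\in\Omega^1$, then \eqref{e.sub} is an equality up to $o(1)$.
\end{lemma}

\begin{proof}
This is clear for $i=0$ and $i=d$. Otherwise rigidity implies $\chi_i(\cA)<\chi_{i+1}(\cA)$. Let two consecutive arcs go from time $k$ to time $l$, so that $l-k\le\kappa(1)p$. For $k\le n\le l$, let $E'_n$ be the forward image under $\cC$ of the fibre of $E^{\ge i+1}(\cA)$ at $k$. Let $E_n$ be the backward image under $\cC$ of the fibre of $E^{\le i}(\cA)$ at $l$. These spaces have dimensions $d-i$ and $i$. By rigidity, inserting maps $\eta$-close to $\Id$ at the times $k,\dots,l$ cannot bring a nonzero vector of $E'$ into $E$. In particular, the angle between $E_n'$ and $E_n$ is at least $\eta$.

Let one of the two arcs go from $n_0$ to $n_1$. Take nonzero orbits $v_n\in E_n'$ and $w_n\in E_n$, and put $\rho_n=|w_n|/|v_n|$. Use $(v_n/|v_n|,w_n/|w_n|)$ as a basis of the plane they span. There is $\theta=\theta(\eta)>0$ such that rotations of angle at most $\theta$ in this basis, extended by $\Id$ on the orthogonal complement, are $\eta$-close to $\Id$. Start from $v_{n_0}$ and rotate by $\theta$ before each iterate. The polar angles of the resulting vectors satisfy
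$$\alpha_{n_0}=0,\qquad\tan\alpha_{n+1}=\frac{\rho_{n+1}}{\rho_n}\tan(\alpha_n+\theta).$$
They stay below $\pi/2-\theta$, since otherwise one rotation would reach $E$. As $\tan(\alpha+\theta)\ge e^{2\theta}\tan\alpha$, we get
$$\rho_{n_1}/\rho_{n_0}\le e^{-2\theta(n_1-n_0-1)}\cot^2\theta=o(1).$$

Thus the product $W$ along each of the two arcs satisfies $\|W|_E\|\,\|(W|_{E'})^{-1}\|=o(1)$. Put $j=d-i$ and $X_q=\wedge^jW_q/\|\wedge^jW_q\|$. Since the angles are bounded below, $X_q$ is within $o(1)$ of a map of rank one, and $\|\wedge^jW\|\le K|\det W|_{E'}|$ for a constant $K$. Determinants are multiplicative, so $\|X_{q+1}X_q\|\ge K^{-2}$ for all $q$ modulo $Q$. For maps of rank one and norm one, $|\tr(X_Q\cdots X_1)|=\prod_q\|X_{q+1}X_q\|$. In our case, therefore, $|\tr(X_Q\cdots X_1)|\ge K^{-2Q}-o(1)$. This bounds the spectral radius from below, as required.
\end{proof}

The next lemma is a variant of the separation of exponents in \cite{BB}.

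\begin{lemma}\label{l.generic}
For $\cC\in\Omega^1$, there is $\cC'\in\Omega^2$ that differs from $\cC$ only at the last element of each arc and satisfies $\chi_r(\cC')=\mu_r(\cC)+o(1)$ for all $r$.
\end{lemma}

\begin{proof}
The representation $\wedge^j$ of $GL(d)$ is absolutely irreducible. By Burnside's theorem, the maps $\wedge^jL$ span $\operatorname{End}(\wedge^j\RR^d)$. So, for any endomorphisms $X_{j,q}$ of norm one,
$$\tr\bigl((\wedge^jL_Q)X_{j,Q}\cdots(\wedge^jL_1)X_{j,1}\bigr)$$
is a nonzero polynomial in $L_1,\dots,L_Q$. The product of these polynomials over $1\le j\le d$ is nonzero too. The $X_{j,q}$ range over a compact set, so the maximum modulus of this product on $\{\|L_q-\Id\|\le\eta\}$ is bounded below by a positive constant. Each factor is bounded above, so each is bounded below at a point of maximum.

Take $X_{j,q}=\wedge^jW_q/\|\wedge^jW_q\|$ and replace $W_q$ by $L_qW_q$. For every $j$, the spectral radius of the $j$-th exterior power of the new return map equals $\prod_q\|\wedge^jW_q\|$ up to a bounded factor.
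\end{proof}

\begin{proof}[Proof of Proposition \ref{p.main} for large $p$]
Let $S=\{r:\chi_r(\cA)\chi_r(\cB)>0\}$. Take a stable $r\in S$ and put $r'=\varphi(r)\le r$. Apply Lemma \ref{l.rigid} with $i=r'-1$ and \eqref{e.sub} with $i=r'$. For both $\cA$ and $\cB$ we get
$$\mu_{r'}\le\chi_{r'}+o(1)\le-4\eta+o(1).$$
For an unstable $r\in S$, exchanging the two values of $i$ gives $\mu_{r'}\ge4\eta-o(1)$.

The vector $\mu(\cB)-\mu(\cA)\in\RR^d$ is a sum of $Q$ contributions, one for each arc, of sup norm at most $4\log C/Q$. The Steinitz lemma \cite{GS} says that vectors of norm at most $b$ in a $d$-dimensional normed space, with zero sum, can be ordered so that all partial sums have norm at most $db$. Apply it to these contributions minus their mean. Going through the arcs in the resulting order, replace the matrices of $\cA$ by those of $\cB$, one at a time. This gives cocycles $\cH_0=\cA,\dots,\cH_p=\cB$ in $\Omega^1$. Each vector $\mu(\cH_m)$ is within $12d\log C/Q\le\eta/2$ of the segment $[\mu(\cA),\mu(\cB)]$.

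Let $\cH_m'$ be given by Lemma \ref{l.generic}. In the sequence
$$\cA,\ \cH_0',\ \dots,\ \cH_p',\ \cB,$$
consecutive terms differ in at most $Q+1$ fibres. For large $p$, each exponent with rank in $\varphi(S)$ keeps its sign along the sequence and has absolute value at least $3\eta$. So Lemma \ref{l.window} applies to each consecutive pair, with the identity of $\varphi(S)$. Composing with \eqref{e.phi}, we get $\cA\xrightarrow{\varphi}\cB$ on $S$, in $\Omega^5$. Since $F^{\varphi(r)}(\cB)\subset F^r(\cB)$, this implies $\cA\to\cB$.
\end{proof}

\subsection{Bounded periods}

It remains to find $\delta$ for each of the finitely many periods $p<N$. If there is none, the proposition fails for sequences $\cA^m,\cB^m$ that converge to the same cocycle $\cM$. Let $\Omega$ be the ball of radius $\epsilon/2$ about $\cM$. We reach a contradiction by showing that $\cA^m\to\cB^m$ in $\Omega$ for some large $m$.

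\emph{Step 1: reduction to the neutral bundle.}
Write $\cE=V^-\oplus V\oplus V^+$, according to whether the exponents of $\cM$ are negative, zero or positive. Let $E\subset V$ be an invariant subbundle and let $E^c$ be any complement of it in $V$. For a new small parameter $\eta>0$, put $\cM_E=\cM D$, where $D=e^{-\eta}$ on $V^-\oplus E$ and $D=e^\eta$ on $E^c\oplus V^+$. This cocycle is hyperbolic, with stable bundle $V^-\oplus E$. A change of $E^c$ moves it along a segment of hyperbolic cocycles, so by Lemma \ref{l.path} the choice does not matter. We shall use finitely many cocycles and bridges, all with derivative $\cM+O(\eta)$. We fix $\eta$ so that they lie in $\Omega$.

Along a subsequence, the stable bundles of $\cA^m$ and $\cB^m$ converge. The limits are $\cM$-invariant, with nonpositive exponents, and the quotients have nonnegative exponents. So the limits have the form $V^-\oplus E$ and $V^-\oplus E'$. Precompose $\cA^m$ with $e^{-t}$ on its stable bundle and $e^t$ on $E^c\oplus V^+$, for $0\le t\le\eta$. This is a path of hyperbolic cocycles whose endpoint converges to $\cM_E$. By Lemma \ref{l.path}, for large $m$ there is an arrow from $\cA^m$ to $\cM_E$, and likewise one from $\cM_{E'}$ to $\cB^m$. We must show that $\cM_E\to\cM_{E'}$.

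A bridge $g_V$ between the restrictions to $V$ extends to $\cE$ as
$$x\mapsto\cM_Ex+\beta(x)(g_V-\cM_E)(x_V),$$
where $\beta$ is an even bump function equal to $1$ on a large ball. Orbits in the Lyapunov bundles of $V^\pm$ are gates for the corresponding ranks. The other stable ranks all define the same bundle $F^r$, and so do the other unstable ranks. By Lemma \ref{l.gates}, it is enough that $g_V$ have
\begin{itemize}
\item $d$ \emph{entries}, if $E$ and $E'$ are both nonzero: orbits that come exponentially from infinity and tend to $0$;
\item $d$ \emph{exits}, if $E$ and $E'$ both differ from $V$: orbits that come from $0$ and go exponentially to infinity.
\end{itemize}
For the same reason, we may pass through intermediate invariant bundles different from $0$ and $V$, whatever their dimensions.

\emph{Step 2: the easy cases.}
The bridge $(1-\tau)\cM_E+\tau\cM_{E'}$ acts as $e^{-\eta}\cM$ on $E\cap E'$ and as $e^\eta\cM$ on $V/(E+E')$. So every nonzero orbit in $E\cap E'$ is an entry. Every small unstable vector of $\cM_{E'}|_V$ that is not in $E+E'$ lies on an exit, and such vectors exist if $E+E'\ne V$. This settles the case of nested bundles, in particular the case where one of them is $0$ or $V$.

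Otherwise, pass through $E\cap E'$ if it is nonzero, or through $E+E'$ if it is not $V$. If $V=E\oplus E'$ and $E$ contains a proper nonzero invariant bundle $E_0$, use the chain $E,\ E_0,\ E_0\oplus E',\ E'$. Argue symmetrically if $E'$ contains one. We are left with the case $V=E\oplus E'$, with both summands irreducible.

\emph{Step 3: exchanging two irreducible bundles.}
Choose Euclidean norms on $E$ and $E'$ that $\cM$ preserves. Write the points of $V$ as $x+x'$, and put $s=|x|$ and $t=|x'|$. Let $h$ be a smooth function on $[0,\infty)$, equal to $1$ near $0$ and to $-1$ near infinity, whose only zero is a simple zero at $1$. Let $\phi$ be the flow of
$$\dot x=(h+2t^2h')\,x,\qquad \dot x'=-(h+2s^2h')\,x',$$
where $h$ and $h'$ are evaluated at $s^2+t^2$. Taking each summand as the complement of the other, $\cM\circ\phi^\eta$ is a bridge from $\cM_E$ to $\cM_{E'}$.

On the quadrant $s,t\ge0$, it induces the time-$\eta$ map of the Hamiltonian flow of $st\,h(s^2+t^2)$, which we also denote by $\phi$. The zero level consists of the two half-axes and a quarter circle. It contains three hyperbolic saddles $0$, $a=(1,0)$ and $b=(0,1)$. Its other trajectories go from $0$ and from $\infty$ to $a$, from $a$ to $b$, and from $b$ to $0$ and to $\infty$.

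Fix $q$ on the open quarter circle. Let $q^+$ and $q^-$ tend to $q$ from inside and from outside the circle. The trajectory of $q^+$ follows the broken line $0,a,b,0$, and that of $q^-$ follows the broken line $\infty,a,b,\infty$. Fix a small disc about $0$ in which the flow is linear, and fix $2d$ distinct numbers $u\in[0,\eta)$.
\begin{itemize}
\item For $d$ of them, follow the past of $\phi^u(q^-)$ and jump to $\phi^u(q^+)$. Continue until the orbit enters the disc, and jump onto the $t$-axis.
\item For the others, leave $0$ along the $s$-axis. Jump to the last point in the disc of the past of $\phi^u(q^+)$. On reaching $\phi^u(q^+)$, jump to $\phi^u(q^-)$ and continue to infinity.
\end{itemize}
As $q^\pm\to q$, all jumps tend to zero. Each stays at a definite distance from $0$ and from the other points of these sequences, because the numbers $u$ are distinct modulo $\eta$. Lift the sequences to $V$, using $\cM$-orbits of unit vectors of $E$ and $E'$, and realize the jumps. We obtain $d$ entries and $d$ exits. This ends the proof of Proposition \ref{p.main}.\qed

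\section{An application and two examples}\label{s.examples}

\subsection{Proof of Corollary \ref{c.class}}

Use the segment from the derivative to $\cB$, whose radius is $O(\delta)$. For each of the given saddles $P'\notin\Orb_P$, choose transverse intersection points $x\in W^s(P)\cap W^u(P')$ and $y\in W^u(P)\cap W^s(P')$. Put unit masses at these points and take $\gamma<1$. Take $U$ so small that its closure misses the closures of the past of $x$ and of the future of $y$. Apply Theorem \ref{t.main} with $\epsilon/2$. The germs of $W^u(P')$ at $x$ and of $W^s(P')$ at $y$ are unchanged by the choice of $U$. Those of $W^s(P)$ and $W^u(P)$ are unchanged by the theorem.\qed

\subsection{Proof of Theorem \ref{t.circle}}

Write $p=2m$. On $\RR^2$, both cocycles start with $m$ copies of $H=\diag(2,1/4)$. Then $\cA$ has $m$ rotations by $-\pi/(2m)$, and $\cB$ has $m$ rotations by $3\pi/(2m)$. On the remaining factor $\RR^{d-2}$, all the maps are $10\,\Id$. The return maps are equal, and their square is $-2^{-m}\Id$ on the plane. To join $\cA$ to $\cB$ among hyperbolic cocycles, scale the planar part down by a factor $3$, change the angles, and scale back. Let $K$ be the unit circle of the plane in the fibre $0$.

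Let $g$ be an $\epsilon_0$-perturbation that realizes $\cB$ in a small $U$. For small $\epsilon_0$, independent of $p$, the Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH} gives an invariant family of $C^1$ graphs over the plane, of slope at most $1$, that contains every bounded forward orbit. Let $\bar g$ be the induced planar diffeomorphism; for $d=2$ it is $g$. It equals $\cA$ outside the projection of $U$ and has derivative $\cB$ at $0$. Also $|\bar g_n(x)-A_nx|\le|x|/10$. We claim that $\bar g^p$ has a nonzero fixed point.

At each step, $\bar g$ turns a vector by an angle in $(-\pi/2,\pi/2)$. Let $\Theta(x)$ be the sum of these angles over one period. It is continuous on $\RR^2\setminus\{0\}$. The $m$ copies of $H$ turn every vector by less than $\pi/2$ in total. Hence $\Theta>0$ near $0$ and $\Theta<0$ near infinity.

Consider one of the first $m$ steps, $y=\bar g_n(x)$ with $x\ne0$. If $|x_2|\le|x_1|$, then $|y_2|<|y_1|$ and $|y_1|\ge1.8|x_1|$. If $|y_1|\le|y_2|$, then $|x_1|<|x_2|$ and $|y_2|\le0.4|x_2|$. Each of the last $m$ steps multiplies norms by a factor in $[0.9,1.1]$. So, for every $r>0$, the function $|\bar g^p(x)|-|x|$ is positive at $(r,0)$ and negative at $\bar g^{-m}(0,r)$. Put
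$$u(r,t)=(1-t)(r,0)+t\,\bar g^{-m}(0,r),\qquad 0\le t\le1 .$$
The two vectors make an angle between $\pi/4$ and $3\pi/4$. So $u\ne0$, and $|u|$ tends to $0$ and to $\infty$ with $r$, uniformly in $t$. The Poincar\'e--Miranda theorem gives a point $q=u(r,t)$ with $\Theta(q)=0$ and $|\bar g^p(q)|=|q|$. This proves the claim.

The orbit of $q$ meets the projection of $U$, so $|q|<1$ if $U$ is small. All the Jordan curves $\bar g^{kp}(K)$ then surround $q$. If $K$ were contained in $W^s(g)$, it would lie in the basin of the sink $0$ of $\bar g$, and these curves would converge uniformly to $0$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{t.short}}

Put $c=1/100$, take $\Lambda$ large, and let
$$J_\pm=\begin{pmatrix}\pm(1+c)/\Lambda&-1\\1&0\end{pmatrix},\qquad H=\diag(\Lambda,\Lambda^{-2}).$$
Let $\cA=(J_-,H)$ and $\cB=(J_+,H)$. The return maps have trace $\mp(1+c)$ and determinant $1/\Lambda$, so both are saddles. The segment from $\cA$ to $\cB$ has radius $R=(2+2c)/\Lambda$. Put $\epsilon=c/\Lambda$, and let $g=(g_0,g_1)$ be as in the statement. The maps $g_0-J_-$, $g_1-H$ and $g_1^{-1}-H^{-1}$ vanish at $0$ and are $(2+3c)/\Lambda$-Lipschitz.

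Let $F(t)$ be $\Lambda$ times the first coordinate of $g_0(t,0)$. Then $F$ is $4$-Lipschitz, $F(t)\le(1+2c)t$ for $t>0$, and $F(t)<0$ for $t>\varrho$. Let $\Gamma=\{y:y_1>0,\ |y_2|\le4\Lambda^{-2}y_1\}$. For $y\in\Gamma$, put $x=g_0(y)$ and $y'=g_1(x)$. Then $|x|=y_1+O(y_1/\Lambda)$, $y_1'=F(y_1)+O(y_1/\Lambda)$ and $|y'|=O(y_1)$. The bound on $g_1^{-1}$ gives $\Lambda^2y_2'=x_2+O(y_1/\Lambda)$. So, for large $\Lambda$,
$$|y_1'-F(y_1)|\le cy_1,\qquad |y_2'|\le2\Lambda^{-2}y_1 .$$
In particular, $y'\in\Gamma$ as soon as $y_1'\ge y_1/2$.

Let $(y^k)$ be an orbit of $g_1g_0$ on the unstable separatrix that leaves $0$ with $y_1>0$, and put $t_k=y_1^k$. The unstable direction of $\cB$ points into the interior of $\Gamma$. So $y^k\in\Gamma$ for $k\ll0$, and $t_k\to0$ as $k\to-\infty$. Assume that $y^l\in\Gamma$ for all $l\le k$. There is $l<k$ with $t_l<t_k\le t_{l+1}\le(1+3c)t_l$. Then
$$F(t_k)\ge F(t_l)-4(t_k-t_l)\ge(1-c)t_k-12c\,t_k>0 .$$
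Hence $t_k\le\varrho$. Also $t_{k+1}\ge(1-14c)t_k$, so $y^{k+1}\in\Gamma$. By induction, the orbit stays in $\Gamma\cap\{y_1\le\varrho\}$. For the other separatrix, replace $g$ by $y\mapsto-g(-y)$.\qed

\section{Further questions}

The constant $\delta$ in Theorem \ref{t.main} comes from a compactness argument. We do not know whether a size $O(R)$ can be reached for all periods at once. Our perturbations do not preserve volume, and we have not treated the conservative and symplectic cases.

\begin{thebibliography}{BCDG}

\bibitem[BB]{BB} J. Bochi and C. Bonatti, \emph{Perturbation of the Lyapunov spectra of periodic orbits}, Proc. London Math. Soc. 105 (2012), 1--48.

\bibitem[BCDG]{BCDG} C. Bonatti, S. Crovisier, L. J. D\'iaz and N. Gourmelon, \emph{Internal perturbations of homoclinic classes: non-domination, cycles, and self-replication}, Ergodic Theory Dynam. Systems 33 (2013), 739--776.

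\bibitem[BS]{BS} C. Bonatti and K. Shinohara, \emph{Flexible periodic points}, Ergodic Theory Dynam. Systems 35 (2015), 1394--1422.

\bibitem[BCF]{BCF} J. Buzzi, S. Crovisier and T. Fisher, \emph{Local perturbations of conservative $C^1$ diffeomorphisms}, Nonlinearity 30 (2017), 3613--3636.

\bibitem[DGWY]{DGWY} L. J. D\'iaz, K. Gelfert, X. Wang and J. Yang, \emph{Lyapunov spectrum of homoclinic classes}, arXiv:2604.25063.

\bibitem[F]{F} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971), 301--308.

\bibitem[G1]{G1} N. Gourmelon, \emph{Generation of homoclinic tangencies by $C^1$-perturbations}, Discrete Contin. Dyn. Syst. 26 (2010), 1--42.

\bibitem[G2]{G2} N. Gourmelon, \emph{A Franks' lemma that preserves invariant manifolds}, Ergodic Theory Dynam. Systems 36 (2016), 1167--1203; arXiv:0912.1121. See also arXiv:1212.6638.

\bibitem[GS]{GS} V. S. Grinberg and S. V. Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. 14 (1980), 125--126.

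\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[M]{M} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. 116 (1982), 503--540.

\end{thebibliography}

\end{document}
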